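\documentclass[11pt,leqno]{amsproc}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\pa}{\partial}
\newcommand{\OO}{\mathcal O}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\DIV}{div}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of geometric optics for NLS]{A short proof of
supercritical geometric optics for nonlinear Schr\"odinger equations}
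\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alazard and Carles justified the small time semi-classical limit of the
defocusing Schr\"odinger equation with a super-cubic power nonlinearity,
for Sobolev data which are allowed to vanish. We prove their main theorem
by a single energy estimate. Only the part of the nonlinear potential which
is linear in the density fluctuation is symmetrized, by means of a smooth
weight taken from the limit system. The rest is a source term. The argument
is the same for all integer powers, all dimensions and all Sobolev orders,
and it uses no WKB corrector.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Presentation}

Let $n\ge 1$ and $\si\ge 1$ be integers. This note is concerned with the
limit $\eps\to0$ in the Cauchy problem
\begin{equation}\label{eq:nls}
i\eps\pa_t u^\eps+\frac{\eps^2}{2}\Delta u^\eps=|u^\eps|^{2\si}u^\eps
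\quad;\quad u^\eps_{\mid t=0}=a_0^\eps e^{i\phi_0/\eps},
\end{equation}
where $x\in\R^n$ and $\eps\in\,]0,1]$. If $a_0^\eps$ tends to $a_0$, the
ansatz $ae^{i\phi/\eps}$ leads to
\begin{equation}\label{eq:lim}
\left\{
\begin{aligned}
&\pa_t\phi+\tfrac12|\nabla\phi|^2+|a|^{2\si}=0
 &&;\quad \phi_{\mid t=0}=\phi_0,\\
&\pa_t a+\nabla\phi\cdot\nabla a+\tfrac12 a\Delta\phi=0
 &&;\quad a_{\mid t=0}=a_0.
\end{aligned}
\right.
\end{equation}
The density $|a|^2$ and the velocity $\nabla\phi$ then obey the isentropic
Euler equations. One asks whether $u^\eps$ stays smooth during a time
independent of $\eps$, and whether $\phi$ accounts for all its rapid
oscillations.

For analytic data, this was answered by P.~G\'erard \cite{Gerard} (see also
\cite{Thomann}). For Sobolev data, E.~Grenier \cite{Grenier} settled the
case $\si=1$. His symmetrizer degenerates at the zeroes of the amplitude
when $\si\ge2$. The modulated energy method, which originates in
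\cite{Brenier}, is insensitive to these zeroes, but it controls only one
derivative \cite{LinZhang,ACloss}.

To our knowledge, there are two proofs for $\si\ge2$; they are the ones
referred to in \cite{Carles}. T.~Alazard and R.~Carles \cite{AC} take a
signed square root of the modulated potential energy density as a new
unknown. The system they obtain is symmetric, but its coefficients are not
smooth. This calls for a composition lemma for homogeneous functions and a
discussion of cases, it limits the dimension and the number of derivatives,
and for $\si=2$, $n=3$ the existence of $u^\eps$ is taken from the
energy-critical theory \cite{CKSTT}. D.~Chiron and F.~Rousset \cite{CR}
lifted these limits and treated more general nonlinearities. They prove the
linear stability of oscillating solutions in weighted norms, construct
approximate solutions of high order, and conclude by a fixed point argument.

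The proof below involves neither non-smooth functions nor approximate
solutions. Once the classical local existence results are recalled, it rests
on the binomial formula, the Moser inequalities and one integration by parts.

\subsection{Main results}

We write $H^\infty=\bigcap_{k\in\N}H^k(\R^n)$.

\begin{assumption}\label{assu}
The functions $\phi_0$, $a_0$ and $a_0^\eps$ belong to $H^\infty$, $\phi_0$
is real-valued, and
\[
\sup_{\eps\in]0,1]}\eps^{-1}\norm{a_0^\eps-a_0}_{H^k}<\infty
\quad\text{for every }k\in\N.
\]
\end{assumption}

Under this assumption, \eqref{eq:lim} has a unique maximal solution
$(\phi,a)$, continuous on an interval $[0,T^*[$ with values in $H^\infty$
(Lemma~\ref{lem:lim} below).

\begin{theorem}\label{theo:main}
Let $n,\si\ge1$ be integers, and suppose that Assumption~\ref{assu} holds.
One can find $T\in\,]0,T^*[$ such that \eqref{eq:nls} has a unique solution
$u^\eps\in C([0,T];H^\infty)$ for each $\eps\in\,]0,1]$, and such that, for
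every $k\in\N$,
\begin{equation}\label{eq:main}
\sup_{\eps\in]0,1]}\ \sup_{t\in[0,T]}
\Bigl(\bigl\lVert u^\eps e^{-i\phi/\eps}\bigr\rVert_{H^k}
+\frac1\eps\bigl\lVert\, |u^\eps|^2-|a|^2\bigr\rVert_{H^k}\Bigr)<\infty.
\end{equation}
\end{theorem}

\begin{remark}
This contains the main result of \cite{AC} (Theorem~1.3 there; we use the
numbering of the arXiv versions throughout). In that result $n\le3$, and $k$
is arbitrary for $\si=1$, while $k\le\si$ for $\si\ge2$, with $k=1$ if
$\si=2$ and $n\ge2$. The extension to all $n$ and $k$ is due to Chiron and
Rousset \cite[Theorem~2]{CR}, who state it for real-valued $a_0$. Our
contribution is the proof.
\end{remark}

The description of the quadratic observables \cite[Proposition~1.7]{AC}, and
of the wave function up to a slowly varying phase \cite[Theorem~2]{CR},
follows in a few lines.

\begin{corollary}\label{cor}
Let $T$ be as in Theorem~\ref{theo:main}. There are real-valued functions
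$\theta^\eps$ such that, in $C([0,T];H^k)$ for every $k\in\N$, we have
$\theta^\eps=\OO(1)$ and
\begin{gather*}
|u^\eps|^2=|a|^2+\OO(\eps)\quad;\quad
\IM\bigl(\eps\,\overline{u^\eps}\,\nabla u^\eps\bigr)
=|a|^2\nabla\phi+\OO(\eps),\\
u^\eps e^{-i\phi/\eps}=ae^{i\theta^\eps}+\OO(\eps).
\end{gather*}
\end{corollary}

We do not discuss the limit of $\theta^\eps$, times close to $T^*$, or higher
order expansions. For these, see \cite[Theorem~1.9]{AC} and \cite{CR}.

\subsection{Scheme of the proof of Theorem~\ref{theo:main}}

Omitting the index $\eps$, set
\begin{equation}\label{eq:bq}
\rho=|a|^2\quad;\quad b=u^\eps e^{-i\phi/\eps}\quad;\quad
q=\frac{|b|^2-\rho}{\eps}.
\end{equation}
The amplitude $b$ solves a Schr\"odinger equation with potential
$\eps^{-1}(|b|^{2\si}-\rho^\si)$. When $\si=1$ this potential equals $q$, and
it is observed in \cite[\S3]{AC} that $(q,b,\nabla b)$ solves a symmetric
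system. For general $\si$, we expand
\begin{equation}\label{eq:split}
\frac{|b|^{2\si}-\rho^\si}{\eps}=\si\rho^{\si-1}q+r,\qquad
r=\frac1\eps\sum_{j=2}^{\si}\binom{\si}{j}\rho^{\si-j}(\eps q)^j,
\end{equation}
and treat the two terms differently.

The coefficient $\si\rho^{\si-1}$ equals $|c|^2$, where
$c=\sqrt\si\,a^{\si-1}$ is smooth, does not depend on $\eps$, and solves a
homogeneous transport equation. For this reason the complex-valued function
$p=cq$ can play the role that $q$ plays in the cubic case. We estimate $b$ in
$H^{s+1}$ together with $p$ in $H^s$.

The remainder $r$ need not be symmetrized. Indeed $\eps q=|b|^2-\rho$ is as
regular as $b$, and
\[
\norm{\eps q^2}_{H^{s+1}}\le C\norm{q}_{L^\infty}\norm{\eps q}_{H^{s+1}}.
\]
So it is enough to bound $q$ in $L^\infty$, and we can afford to do this
crudely: the transport equation for $q$ gives a bound in $H^{s-1}$.

Several ingredients come from earlier work. The unknowns $b$ and $q$, and the
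cancellation in the cubic case, are those of \cite{AC}. Multiplying by a power
of $a$ to restore symmetry is the idea of T.~Makino, S.~Ukai and S.~Kawashima
\cite{MUK}, which is applied to the first WKB corrector in \cite[\S5]{AC}. An
energy with a degenerate weight frozen at a known solution, completed by an
unweighted norm of lower order, is used in \cite[\S2]{CR} for the linearized
equation. The point here is that, when such an energy is written in terms of
the exact fluctuation $q$, it closes on the nonlinear equation itself.

\section{Preliminaries}\label{sec:prelim}

We identify $\C$ with $\R^2$, and use
\[
\scal{f}{g}=\RE\int_{\R^n}\overline f g\,dx\quad;\quad
\norm{f}_{H^m}^2=\sum_{|\alpha|\le m}\norm{\pa^\alpha f}_{L^2}^2 .
\]
For $f,g\in H^\infty$, $m\in\N$ and $1\le|\alpha|\le m$, the Moser
inequalities \cite[Proposition~2.1]{Majda} read
\begin{gather}
\norm{fg}_{H^m}\le C_m\bigl(\norm{f}_{L^\infty}\norm{g}_{H^m}
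+\norm{f}_{H^m}\norm{g}_{L^\infty}\bigr),\label{eq:prod}\\
\norm{\pa^\alpha(fg)-f\pa^\alpha g}_{L^2}\le
C_m\bigl(\norm{\nabla f}_{L^\infty}\norm{g}_{H^{m-1}}
+\norm{f}_{H^m}\norm{g}_{L^\infty}\bigr).\label{eq:comm}
\end{gather}
The first one holds for $m=0$ as well.

Given a real vector field $v\in C([0,T];H^\infty)$, put
$D=\pa_t+v\cdot\nabla$. Linear transport equations associated with $D$, with
coefficients and data in $H^\infty$, are uniquely solvable in
$C^1([0,T];H^\infty)$ by the method of characteristics. If $w$ lies in this
space and $Dw-i\nu\Delta w=f$ with $\nu\in\R$, then for every multi-index
$\beta$,
\begin{equation}\label{eq:transport}
\frac12\frac{d}{dt}\norm{\pa^\beta w}_{L^2}^2\le
C\norm{w}_{H^{|\beta|}}^2+\scal{\pa^\beta f}{\pa^\beta w},
\end{equation}
where $C$ depends on $v$ and $\beta$, but not on $\nu$. To see this, apply
$\pa^\beta$, bound $[\pa^\beta,v\cdot\nabla]w$ by the Leibniz rule, and use
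$\scal{i\Delta g}{g}=0$ and
$\scal{v\cdot\nabla g}{g}=-\frac12\int|g|^2\DIV v\,dx$.

The next two lemmas are classical. We include their proofs for completeness.

\begin{lemma}\label{lem:nls}
For fixed $\eps\in\,]0,1]$, \eqref{eq:nls} has a unique maximal solution
$u^\eps\in C^1([0,T^\eps[;H^\infty)$. Its $L^2$ norm is constant. If
$T^\eps<\infty$, then $u^\eps$ is unbounded on $[0,T^\eps[\times\R^n$.
\end{lemma}

\begin{proof}
Let $m>n/2$. The free group is unitary on the algebra $H^m$, so Picard
iteration in Duhamel's formula gives a unique maximal $H^m$ solution, whose
norm blows up if its lifespan is finite. By \eqref{eq:prod},
$\norm{|u|^{2\si}u}_{H^m}\le C\norm{u}_{L^\infty}^{2\si}\norm{u}_{H^m}$. By
Gronwall's lemma, the $H^m$ norm cannot blow up in finite time while the
$L^\infty$ norm is bounded. In particular the lifespan does not depend on $m$.
Finally, $\scal{\pa_tu^\eps}{u^\eps}=0$ by \eqref{eq:nls}.
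\end{proof}

\begin{lemma}[after \cite{MUK,ACloss}]\label{lem:lim}
System \eqref{eq:lim} has a unique maximal solution
$(\phi,a)\in C^\infty([0,T^*[;H^\infty)$, with $T^*>0$.
\end{lemma}

\begin{proof}
If $(\phi,a)$ is a solution, then $v=\nabla\phi$ and $A=2a^\si/\sqrt\si$
satisfy
\begin{equation}\label{eq:muk}
Dv+\frac\si2\RE\bigl(\overline A\,\nabla A\bigr)=0\quad;\quad
DA+\frac\si2A\DIV v=0.
\end{equation}
In terms of $U=(v,\RE A,\IM A)$, this has the form
$\pa_tU+\sum_jS_j(U)\pa_jU=0$, where the real matrices $S_j(U)$ are symmetric
and linear in $U$. Such a system with data in $H^\infty$ has a unique maximal
solution in $C^1([0,T^*[;H^\infty)$, for some $T^*>0$
\cite[Theorems~2.1 and~2.2]{Majda}.

Conversely, let $(v,A)$ be the maximal solution of \eqref{eq:muk} with data
$(\nabla\phi_0,2a_0^\si/\sqrt\si)$. Define $\phi$ and $a$ by the linear
equations
\begin{equation}\label{eq:recover}
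D\phi=\frac12|v|^2-\frac\si4|A|^2\quad;\quad Da+\frac12a\DIV v=0,
\end{equation}
with data $\phi_0$ and $a_0$. Then $A=2a^\si/\sqrt\si$, since both sides solve
the same linear Cauchy problem. The field $w=\nabla\phi-v$ vanishes at $t=0$
and satisfies $Dw_j+\pa_jv\cdot w=0$ for all $j$, so $w=0$. Hence $(\phi,a)$
solves \eqref{eq:lim}. Every solution of \eqref{eq:lim} satisfies
\eqref{eq:muk} and \eqref{eq:recover}, which gives uniqueness and maximality.
Smoothness in time is read off from the equations.
\end{proof}

\section{Proof of Theorem~\ref{theo:main}}\label{sec:proof}

Fix $T_0\in\,]0,T^*[$. From now on $v=\nabla\phi$, and
$t\in I^\eps=[0,T_0]\cap[0,T^\eps[$.

\subsection{A change of variable}

With $\rho$, $b$ and $q$ as in \eqref{eq:bq}, let
\[
c=\sqrt\si\,a^{\si-1}\quad;\quad p=cq.
\]
The functions $b$, $q$ and $p$ belong to $C^1(I^\eps;H^\infty)$. The functions
$v$, $\rho$ and $c$ do not depend on $\eps$, and they are bounded with all
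their derivatives on $[0,T_0]\times\R^n$. Multiplication by them is therefore
bounded on each $H^m$ and each $W^{m,\infty}$. (If $\si=1$, then $c=1$ and
$r=0$.)

Substituting $u^\eps=be^{i\phi/\eps}$ in \eqref{eq:nls}, and using the equation
for $\phi$, we get
\begin{equation}\label{eq:b}
Db+\frac12b\DIV v-\frac{i\eps}{2}\Delta b
=-\frac i\eps\bigl(|b|^{2\si}-\rho^\si\bigr)b.
\end{equation}
Multiply by $2\overline b$ and take the real part:
\[
D|b|^2+|b|^2\DIV v=-\eps\IM\bigl(\overline b\Delta b\bigr).
\]
On the other hand, the equation for $a$ gives
\[
D\rho+\rho\DIV v=0\quad;\quad Dc+\frac{\si-1}{2}\,c\DIV v=0.
\]
We deduce
\begin{equation}\label{eq:qp}
Dq+q\DIV v=-\IM\bigl(\overline b\Delta b\bigr)\quad;\quad
Dp+\frac{\si+1}{2}\,p\DIV v=-c\IM\bigl(\overline b\Delta b\bigr).
\end{equation}

Let $M=M(t,x)$ be the real $2\times2$ matrix whose action, and that of its
transpose, on $z\in\C$ are
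\[
Mz=ib\RE(\overline cz)\quad;\quad M^{\mathsf T}z=c\IM\bigl(\overline bz\bigr).
\]
These maps are indeed transposes of each other: the Euclidean products of $Mz$
with $z'$ and of $z$ with $M^{\mathsf T}z'$ both equal
$\RE(\overline cz)\IM(\overline bz')$. Since $q$ is real,
$\si\rho^{\si-1}q=\RE(\overline cp)$. In view of \eqref{eq:split}, equations
\eqref{eq:b} and \eqref{eq:qp} become
\begin{equation}\label{eq:syst}
\left\{
\begin{aligned}
Db-\frac{i\eps}{2}\Delta b+Mp&=F_1:=-\frac12b\DIV v-irb,\\
Dp+M^{\mathsf T}\Delta b&=F_2:=-\frac{\si+1}{2}\,p\DIV v,\\
Dq&=F_3:=-q\DIV v-\IM\bigl(\overline b\Delta b\bigr).
\end{aligned}
\right.
\end{equation}

\subsection{The energy estimate}

For an integer $s\ge1$, define
\begin{align*}
E_s&=1+\norm{b}_{L^2}^2+\sum_{j=1}^n\norm{\pa_jb}_{H^s}^2
+\norm{p}_{H^s}^2+\norm{q}_{H^{s-1}}^2,\\
N&=\norm{b}_{W^{2,\infty}}+\norm{q}_{L^\infty}.
\end{align*}
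Observe that $\norm{b}_{H^{s+1}}^2\le E_s$.

\begin{proposition}\label{prop:energy}
For each integer $s\ge1$, there is a non-decreasing function
$K_s\colon[0,\infty[\,\to[0,\infty[$, independent of $\eps\in\,]0,1]$, such
that
\[
\frac{dE_s}{dt}\le K_s(N)\,E_s\quad\text{on }I^\eps.
\]
\end{proposition}

\begin{proof}
We write $X\lesssim Y$ if $X\le K(N)Y$ for some non-decreasing function $K$
independent of $\eps$ and $t$.

\smallbreak
\noindent\emph{Source terms.} The function $d=\eps q=|b|^2-\rho$ satisfies
\[
\norm{d}_{L^\infty}\le\eps N\quad;\quad
\norm{d}_{H^{s+1}}\lesssim\norm{b}_{H^{s+1}}+1\lesssim E_s^{1/2},
\]
the second bound coming from \eqref{eq:prod}. For $2\le j\le\si$, we have
$\eps^{-1}\norm{d^j}_{L^\infty}\le N^j$ and, by \eqref{eq:prod} again,
\[
\frac1\eps\norm{d^j}_{H^{s+1}}
\le\frac C\eps\norm{d}_{L^\infty}^{j-1}\norm{d}_{H^{s+1}}
\le C\eps^{j-2}N^{j-1}\norm{d}_{H^{s+1}}\lesssim E_s^{1/2}.
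\]
So the remainder in \eqref{eq:split} satisfies $\norm{r}_{L^\infty}\lesssim1$
and $\norm{r}_{H^{s+1}}\lesssim E_s^{1/2}$. Applying \eqref{eq:prod} to $rb$
in $H^{s+1}$ and to $\overline b\Delta b$ in $H^{s-1}$, we obtain
\begin{equation}\label{eq:sources}
\norm{F_1}_{H^{s+1}}+\norm{F_2}_{H^s}+\norm{F_3}_{H^{s-1}}\lesssim E_s^{1/2}.
\end{equation}

Now apply \eqref{eq:transport} to the three equations in \eqref{eq:syst}, with
respectively $\pa^\beta=\pa_j\pa^\alpha$ and $|\alpha|\le s$, with
$|\beta|\le s$, and with $|\beta|\le s-1$. As
$\norm{b}_{L^2}=\norm{u^\eps}_{L^2}$ is constant, \eqref{eq:sources} yields
\[
\frac{dE_s}{dt}\lesssim E_s+\sum_{|\alpha|\le s}|J_\alpha|,
\]
where
\[
J_\alpha=\sum_{j=1}^n\scal{\pa_j\pa^\alpha(Mp)}{\pa_j\pa^\alpha b}
+\scal{\pa^\alpha(M^{\mathsf T}\Delta b)}{\pa^\alpha p}.
\]

\smallbreak
\noindent\emph{Coupling terms.} The entries of $M$ are bilinear in $b$ and
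$c$, and $p=cq$. Hence
\[
\norm{\nabla M}_{L^\infty}+\norm{p}_{L^\infty}+\norm{\Delta b}_{L^\infty}
\lesssim1\quad;\quad\norm{M}_{H^{s+1}}\lesssim E_s^{1/2}.
\]
By \eqref{eq:comm}, with $m=s+1$ and then with $m=s$,
\begin{align*}
\norm{\pa_j\pa^\alpha(Mp)-M\pa_j\pa^\alpha p}_{L^2}
&\lesssim\norm{p}_{H^s}+\norm{M}_{H^{s+1}}\lesssim E_s^{1/2},\\
\norm{\pa^\alpha(M^{\mathsf T}\Delta b)-M^{\mathsf T}\Delta\pa^\alpha b}_{L^2}
&\lesssim\norm{\Delta b}_{H^{s-1}}+\norm{M}_{H^s}\lesssim E_s^{1/2}.
\end{align*}
Up to an error $\lesssim E_s$, the term $J_\alpha$ is therefore equal to
\[
\sum_{j=1}^n\Bigl(\scal{M\pa_j\pa^\alpha p}{\pa_j\pa^\alpha b}
+\scal{M\pa^\alpha p}{\pa_j^2\pa^\alpha b}\Bigr)
=-\sum_{j=1}^n\scal{(\pa_jM)\pa^\alpha p}{\pa_j\pa^\alpha b},
\]
where we have integrated by parts once. The last sum is $\lesssim E_s$ in
absolute value. Thus $|J_\alpha|\lesssim E_s$, and the proposition is proved.
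\end{proof}

\subsection{Conclusion}

At $t=0$ we have $b=a_0^\eps$, $p=\sqrt\si\,a_0^{\si-1}q$, and
\[
q=\RE\Bigl(\overline{(a_0^\eps+a_0)}\;\frac{a_0^\eps-a_0}{\eps}\Bigr).
\]
By Assumption~\ref{assu}, $B_s:=\sup_{\eps\in]0,1]}E_s(0)$ is finite for
every $s$.

Fix an integer $s_0>n/2+1$. Sobolev embedding gives
$N\le C_0E_{s_0}^{1/2}$. Set $N_0=C_0(2B_{s_0})^{1/2}$, and choose
$T\in\,]0,T_0]$, independent of $\eps$, such that
\[
e^{TK_{s_0}(N_0)}<2.
\]
Suppose that $E_{s_0}$ takes the value $2B_{s_0}$ in $[0,T]\cap I^\eps$, and
let $t_1$ be the first time it does. Then $N\le N_0$ on $[0,t_1]$, so
Proposition~\ref{prop:energy} gives
$E_{s_0}(t_1)\le B_{s_0}e^{TK_{s_0}(N_0)}<2B_{s_0}$, a contradiction.
Consequently $N\le N_0$ on $[0,T]\cap I^\eps$. Since $|u^\eps|=|b|$,
Lemma~\ref{lem:nls} shows that $T^\eps>T$.

Proposition~\ref{prop:energy} now gives, for every $s\ge1$, $\eps\in\,]0,1]$
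and $t\in[0,T]$,
\[
E_s(t)\le B_s\,e^{TK_s(N_0)}.
\]
With $s=k+1$, this is \eqref{eq:main}, and the proof of
Theorem~\ref{theo:main} is complete. \qed

\section{Proof of Corollary~\ref{cor}}

All bounds in this section hold in $C([0,T];H^k)$ for every $k$. By
\eqref{eq:main}, $b$ and $q$ are $\OO(1)$. The assertions on the densities
follow from the identities
\[
|u^\eps|^2-\rho=\eps q\quad;\quad
\IM\bigl(\eps\,\overline{u^\eps}\,\nabla u^\eps\bigr)-\rho v
=\eps\Bigl(qv+\IM\bigl(\overline b\nabla b\bigr)\Bigr).
\]
Next, define $\theta^\eps$ by
\[
D\theta^\eps=-\frac{|b|^{2\si}-\rho^\si}{\eps}
=-q\sum_{j=0}^{\si-1}|b|^{2j}\rho^{\si-1-j}\quad;\quad
\theta^\eps_{\mid t=0}=0.
\]
The right hand side is real and $\OO(1)$. So is $\theta^\eps$, by
\eqref{eq:transport}. In particular, multiplication by $e^{\pm i\theta^\eps}$
is bounded on $H^k$, uniformly in $\eps$ and $t$. From \eqref{eq:b} and
\eqref{eq:lim}, the difference $w=be^{-i\theta^\eps}-a$ solves
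\[
Dw+\frac12w\DIV v=\frac{i\eps}{2}e^{-i\theta^\eps}\Delta b\quad;\quad
w_{\mid t=0}=a_0^\eps-a_0.
\]
The source and the datum are $\OO(\eps)$. By \eqref{eq:transport} and
Gronwall's lemma, $w=\OO(\eps)$, and so
$b-ae^{i\theta^\eps}=we^{i\theta^\eps}=\OO(\eps)$. \qed

\section{Further remarks}

\subsection{The periodic case}

The only properties of $\R^n$ that were used are Sobolev embedding, the Moser
inequalities, the classical local theory and integration by parts. The proofs
therefore hold unchanged on the torus.

\subsection{About other nonlinearities}

Section~\ref{sec:proof} does not depend on homogeneity. Replace $|u|^{2\si}$
by $f(|u|^2)$, where $f(0)=0$ and $f'(y)=y^mg(y)$, with $m\in\N$ and $g$ smooth
and positive on $[0,\infty[$. This is the class of \cite{CR}. Suppose that a
solution $(\phi,a)\in C([0,T_0];H^\infty)$ of the corresponding limit system is
given. The smooth weight $c=a^m\sqrt{g(\rho)}$ satisfies
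\[
|c|^2=f'(\rho)\quad;\quad
Dc=-\frac12\Bigl(m+\frac{\rho g'(\rho)}{g(\rho)}\Bigr)c\DIV v.
\]
So \eqref{eq:syst} remains valid, with another smooth coefficient in $F_2$ and
with
\[
r=\frac{d^2}{\eps}\int_0^1(1-\lambda)
f''\bigl((1-\lambda)\rho+\lambda|b|^2\bigr)\,d\lambda .
\]
By Moser's composition estimate \cite[Proposition~2.1]{Majda}, the integral
minus $\frac12f''(0)$ is $\lesssim1$ in $L^\infty$ and $\lesssim E_s^{1/2}$ in
$H^{s+1}$. Hence \eqref{eq:sources} still holds, and the rest of
Section~\ref{sec:proof} is unaffected.

\end{document}
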